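\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Full Range and Universal Jump of the Phase Transition in the One-Dimensional Long-Range Ising Spin Glass on the Nishimori Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama and Ohzeki proved that the Gaussian Ising spin glass chain on the Nishimori line, with couplings of variance $4r^{-\alpha}$, has a phase transition for $1<\alpha<3/2$. They left the range $3/2\le\alpha\le2$ open.
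We prove that, for $\alpha>1$, a transition occurs if and only if $\alpha\le2$.
Gaussian disorder is not needed: for an arbitrary law on the Nishimori line we find the sharp threshold on the tail of the couplings.
For the Gaussian chain with $\alpha=2$ we also determine the order parameter at the transition exactly. It jumps from zero to $m^2=1/(2\beta_c^2)$.
The proofs use a Peierls bound averaged over the disorder, the statistical invisibility of a randomly placed cut, and the convexity of the quenched pressure.
\end{abstract}
\maketitle

\section{Introduction}

Long-range order is hard to prove when couplings take both signs, because the usual correlation inequalities are lost.
Some of this structure survives on the Nishimori line~\cite{Nishimori}. There the Gibbs measure is the posterior law of an inference problem~\cite{Iba}, and inequalities of Griffiths type hold~\cite{MNC,Kitatani}.
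Order on this line is known for several short-range lattice models~\cite{AMMSS,GS}.
This paper concerns the chain with long-range interactions.

The ferromagnetic chain with couplings $r^{-\alpha}$ orders for $1<\alpha<2$, as shown by Dyson~\cite{Dyson}, and for $\alpha=2$, as shown by Fr\"ohlich and Spencer~\cite{FS}.
At $\alpha=2$ the magnetization was predicted to jump~\cite{Thouless,AYH}.
Aizenman, Chayes, Chayes and Newman~\cite{ACCN} proved a lower bound on the jump, building on a percolation theorem of Aizenman and Newman~\cite{AN}. Its constant is optimal~\cite{IN}.
Duminil-Copin, Garban and Tassion~\cite{DGT} gave short renormalization proofs of these results.
The bound has since been extended to irregular couplings~\cite{WLCY}, and Bhattacharya~\cite{Bhat} has reported a proof that it is an equality at the critical point.
All these works concern couplings of one sign.

For the spin glass chain with centered couplings of variance $r^{-\alpha}$, a transition is expected when $1<\alpha<2$~\cite{KAS}.
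On the Nishimori line, Okuyama and Ohzeki~\cite{OO} established a transition for Gaussian couplings and $1<\alpha<3/2$, by comparison with Dyson's hierarchical model.
To our knowledge this is the best earlier existence result. They posed the range $3/2\le\alpha\le2$ and non-Gaussian disorder as open problems.
In the other direction, the information-percolation bound~\cite{AB,PW}, combined with Ref.~\cite{AN}, excludes order for $\alpha>2$, and for $\alpha=2$ when $4\beta^2\le1$.

We solve both problems and find the size of the jump at $\alpha=2$. There are three steps.
\begin{enumerate}
\item For any disorder on the Nishimori line, an inverse-square tail above an explicit threshold produces order once the nearest-neighbor couplings are strong (Theorem~\ref{t1}).
\item Order forces a Thouless inequality with the same threshold (Theorem~\ref{t2}).
\item For the Gaussian chain with $\alpha=2$, this inequality is an equality at the critical point (Theorem~\ref{t3}).
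\end{enumerate}
We also obtain the optimal range for the hierarchical model (Theorem~\ref{t4}).

Section~II defines the models and states the results. Sections~III to~VI prove the four theorems in turn, and Section~VII discusses what remains open.

\section{Model and results}

Let $K_{ij}$, for $i<j$ in $\Z$, be independent real random variables. Their law $P_r$ depends only on the length $r=j-i$ of the edge $(i,j)$ and satisfies the Nishimori condition
\[
P_r(-dK)=e^{-2K}P_r(dK).
\]
Equivalently, given $t=\tanh|K|$, the sign of $K$ has mean $t$.
For finite $\Lambda\subset\Z$, let $\langle\cdot\rangle_\Lambda$ be the Gibbs average with weight $\exp\sum_{i<j}K_{ij}\sigma_i\sigma_j$, where $\sigma\in\{\pm1\}^\Lambda$.
We measure the couplings by the Bhattacharyya parameter
\[
B_r=\E e^{-K}=\E\sqrt{1-t^2}\in(0,1].
\]
The \emph{Gaussian chain} of Ref.~\cite{OO} has $\alpha>1$ and
\[
K_{ij}=\beta J_{ij}\sim\cN(x_{ij},x_{ij}),\qquad x_{ij}=4\beta^2r^{-\alpha},\qquad B_r=e^{-2\beta^2r^{-\alpha}}.
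\]

We recall the inference representation~\cite{Iba}. Let $\xi_i$ be independent uniform signs, and put $Y_{ij}=K_{ij}\xi_i\xi_j$.
Given the observations $Y_\Lambda$ inside $\Lambda$, the law of $\xi_\Lambda$ is the Gibbs measure with couplings $Y$.
With $\|\cdot\|$ the $L^2$ norm, it follows that
\[
G_\Lambda(i,j):=\E\langle\sigma_i\sigma_j\rangle_\Lambda=\bigl\|\E[\xi_i\xi_j\mid Y_\Lambda]\bigr\|^2 .
\]
This quantity increases when data are added, which is the Griffiths inequality. Moreover,
\begin{equation}\label{est}
G_\Lambda(i,j)\ge2\E[g\,\xi_i\xi_j]-\E[g^2]
\end{equation}
for every function $g$ of the data and of independent randomness.
Let $G=\lim_{\Lambda\uparrow\Z}G_\Lambda$. The order parameter is
\[
m^2=\lim_{L\to\infty}L^{-2}\sum_{i,j=1}^LG(i,j),
\]
and the limit exists by Lemma~\ref{erg} below. Its wired counterpart $q$ is defined by
\[
\mu_i^R=\E\bigl[\xi_i\mid Y,\ (\xi_j)_{|j-i|>R}\bigr],\qquad q_R=\|\mu_i^R\|^2,\qquad q=\inf_Rq_R .
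\]

\begin{theorem}\label{t1}
Let $b>1$, $r_0\ge2$ and $\eps>0$. There is $z>0$ such that $m^2\ge1-\eps$ whenever $B_1\le z$ and $1-B_r\ge b/r^2$ for all $r\ge r_0$.
\end{theorem}

The threshold $b=1$ is sharp.

\begin{theorem}\label{t2}
Suppose that $b=\limsup_{r\to\infty}r^2(1-B_r)$ is finite. If $m^2>0$, then $bq^2\ge1$. In particular, $m^2=0$ if $b\le1$.
\end{theorem}

For the Gaussian chain, $m^2$ is nondecreasing in $\beta$. Let $\beta_c=\inf\{\beta:m^2>0\}$.
Theorem~3 of Ref.~\cite{OO} states that $m^2=0$ when $32\beta^2\sum_rr^{-\alpha}<1$, so $\beta_c>0$.
If $\alpha\le2$ and $\beta\ge1$, then $1-B_r\ge3/(2r^2)$ for $r\ge2$. If $\alpha>2$, then $b=0$. Theorems~\ref{t1} and~\ref{t2} therefore give the following.

\begin{corollary}\label{cor}
For $1<\alpha\le2$, the Gaussian chain has $0<\beta_c<\infty$, and $m^2\to1$ as $\beta\to\infty$. For $\alpha>2$, it has $m^2=0$ at every temperature.
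\end{corollary}

In the same way, the binary chain with $|K_{ij}|=\beta r^{-\alpha/2}$, for which $B_r=1/\cosh(\beta r^{-\alpha/2})$, orders at large $\beta$ if and only if $\alpha\le2$.

\begin{theorem}\label{t3}
For the Gaussian chain with $\alpha=2$, the function $\beta\mapsto m^2$ is right-continuous, vanishes for $\beta<\beta_c$, and satisfies
\[
2\beta_c^2\,m^2(\beta_c)=1 .
\]
\end{theorem}

The hierarchical model of Ref.~\cite{OO} has sites $1,\dots,2^N$. For each $1\le n\le N$, every ordered pair in a common dyadic block of size $2^n$ carries an independent coupling $\cN(x_n,x_n)$, with $x_n=\beta^22^{-\alpha n}$.
Its order parameter is $m^2=\lim_p\lim_N4^{-p}\sum_{i,j\le2^p}\E\langle\sigma_i\sigma_j\rangle$.

\begin{theorem}\label{t4}
In the hierarchical model, $m^2\to1$ as $\beta\to\infty$ if $1<\alpha<2$, and $m^2=0$ at every temperature if $\alpha\ge2$.
\end{theorem}

Below, the \emph{cut} $k$ is the gap between the sites $k$ and $k+1$, and an edge $e=(i,j)$ \emph{crosses} it if $i\le k<j$. We write $\sigma_e=\sigma_i\sigma_j$.

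\section{Proof of Theorem \ref{t1}}

\subsection{Sketch of proof}
Inserting the couplings across a cut cannot decrease the partition function. They can therefore be averaged in the numerator of the Gibbs measure alone, and each broken edge then contributes a factor $\E e^{-K}$.
We combine this observation with the overlapping blocks of Ref.~\cite{DGT}.
The resulting lemma does not use the Nishimori condition. It allows rare defects, which are needed in Section~V.

\subsection{Proof}

\begin{lemma}\label{peierls}
Let $b>1$, $a>0$, $r_0\ge3$ and $\eps>0$. There is $z\in(0,1)$ with the following property.
Suppose that a random environment determines a set $\cD\subset\Z$ of defective sites, with $\PP(T\subset\cD)\le z^{2|T|}$ for every finite $T$.
Suppose that, given the environment, the couplings are independent, and that their conditional expectations $\E'$ satisfy:
\begin{enumerate}
\item[(a)] $\E'e^{-K_{i,i+1}}\le z$ if $i,i+1\notin\cD$, and $\E'e^{\pm K_{i,i+1}}\le1/z$ otherwise;
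\item[(b)] $K_{ij}=0$ for $2\le j-i<r_0$;
\item[(c)] for $r=j-i\ge r_0$, $\E'e^{\pm K_{ij}}\le e^{a/r^2}$, and $\E'e^{-K_{ij}}\le e^{-b/r^2}$ if $i,j\notin\cD$.
\end{enumerate}
Then there are arbitrarily long intervals $\Lambda$ such that, with probability at least $1-\eps$ under $\E\langle\cdot\rangle_\Lambda$, at least $(1-\eps)|\Lambda|$ sites are nondefective and carry the same spin.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t1}]
We may assume $r_0\ge3$. Choose $\Theta$ with $(1-2e^{-\Theta})b>1$, and let $\bar K$ be $K$ truncated to $[-\Theta,\Theta]$.
Given $|K|=k$, the mean of $e^{\mp\bar K}$ is $\cosh(k\mp\min(k,\Theta))/\cosh k$. Since $1-B_r=\E[1-1/\cosh K]$, this gives
\[
\E e^{-\bar K}\le1-(1-2e^{-\Theta})(1-B_r),\qquad\E e^{\bar K}\le1+C_\Theta(1-B_r).
\]
For $r\ge r_0$, let $\tilde K=\bar K$ with probability $b/(r^2(1-B_r))$, and $\tilde K=0$ otherwise. Let $\tilde K=K$ for $r=1$, and $\tilde K=0$ for the remaining lengths.
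Lemma~\ref{peierls} applies to $\tilde K$ with $\cD=\emptyset$.

The couplings $\tilde K_{ij}\xi_i\xi_j$ can be generated from $Y$. Let $g$ be their Gibbs correlation between $i$ and $j$. By gauge covariance, $g\xi_i\xi_j$ is the Gibbs correlation for $\tilde K$.
Averaging Eq.~\eqref{est} over $i,j\in\Lambda$ gives $m^2\ge2(1-\eps)(1-2\eps)^2-1$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{peierls}}

\emph{Cuts.} Fix a set of cuts in $\Lambda$, and let $\partial$ be the set of edges crossing at least one of them.
Let $\langle\cdot\rangle_0$ be the Gibbs average without these edges, and put $H=\sum_{e\in\partial}K_e\sigma_e$.
The pieces of $\Lambda$ can be flipped independently under $\langle\cdot\rangle_0$. Hence $\langle H\rangle_0=0$, and $\langle e^H\rangle_0\ge1$ by Jensen's inequality.
For any set $\mathcal A$ of configurations determined by the environment, we obtain
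\begin{equation}\label{cut}
\E'\langle1_{\mathcal A}\rangle_\Lambda\le\E'\langle1_{\mathcal A}e^H\rangle_0\le\max_{\sigma\in\mathcal A}\prod_{e\in\partial}\E'e^{K_e\sigma_e}.
\end{equation}

\emph{Blocks.} Decrease $\eps$ so that $\eps<1/4$ and $b':=(a+b)(1-\eps)^3-a>1$. For a large integer $C_0$, set $L_0=1$, $\eps_0=0$ and
\[
C_n=2^nC_0,\quad L_n=C_nL_{n-1},\quad D_n=\lceil C_n^{1-\eps}\rceil,\quad\eps_n=\eps_{n-1}+\frac{D_n+1}{C_n}.
\]
Then $\eps_n<\eps$ for all $n$.
The $n$-block of index $k$ is $(kL_n,(k+2)L_n]$. It is \emph{good} if all but at most a fraction $\eps_n$ of its sites are nondefective and carry a common spin, called its sign.
Consecutive good blocks overlap in half their length, so they have the same sign.

A bad $n$-block $I$ with $n\ge1$ has one of the following properties.
\begin{enumerate}
\item[(I)] It contains two disjoint bad $(n-1)$-blocks.
\item[(II)] It contains a bad $(n-1)$-block, of index $k$ say, and good $(n-1)$-blocks of indices $k\pm2p$ for $1\le p\le D_n$. Those on the left have one sign, and those on the right have the opposite sign.
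\end{enumerate}
Indeed, if (I) fails, then all bad sub-blocks have index $k$ or $k+1$, where $k$ is the smallest bad index, if any. The good sub-blocks on each side share a sign.
Tile $I$ by its $C_n$ sub-blocks of even index. If (II) also fails, all but at most $D_n+1$ tiles are good with a common sign, and so $I$ is good.

\emph{Trees.} Let $\Lambda$ be an $N$-block. If it is bad, iterating this alternative yields a tree of bad blocks, in which each node of level $n\ge1$ has two children (I) or one child (II).
Nodes of the same level are disjoint. Each leaf is a pair of neighbors that contains a defect or has opposite spins.
Fix a tree and place a cut inside each leaf. We apply Eq.~\eqref{cut} to the event that the leaves are bad and that (II) holds at every one-child node.

By (a), the nearest-neighbor edge in a leaf $\{i,i+1\}$ contributes at most $z+z^{-1}(1_{i\in\cD}+1_{i+1\in\cD})$. After averaging over the environment, these edges contribute at most $3z$ per leaf.

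For the other edges, first use the bound $e^{a/r^2}$. Write $\ell=L_{n-1}$. At most $r+2\ell$ edges of length $r$ cross some cut inside a given $(n-1)$-block, and
\[
\sum_{2\ell<r\le2L_n}\frac{r+2\ell}{r^2}\le\log C_n+1 .
\]
So we may charge a factor $(eC_n)^a$ to each node of level $n-1$.

Now take a one-child node of level $n$, and its blocks of indices $k-2p$ and $k+2p'$, where $r_0\le p,p'\le D_n$.
They are joined by at least $(1-\eps)^2(2\ell)^2$ edges with nondefective endpoints and $\sigma_e=-1$.
These edges belong to $\partial$, have length less than $2\ell(p+p'+1)$, and each improves the bound by a factor $e^{-(a+b)/r^2}$.
They lie inside the node and have length greater than $2\ell$, so no edge is used by two nodes.
We have $\sum_{p,p'}(p+p'+1)^{-2}\ge\log D_n-O(1)$.
Hence a one-child node has weight at most $cC_n^{-b'}$, with $c$ independent of $C_0$. A two-child node has weight at most $(eC_n)^{2a}$.

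Summing over trees, $\Lambda$ is bad with probability at most $w_N$, where $w_0=3z$ and
\[
w_n=\bigl(2cC_n^{1-b'}+2e^{2a}C_n^{2a+2}w_{n-1}\bigr)w_{n-1}.
\]
Put $\theta=2^{-2a-2}$. Choose $C_0$ so that the first term in the bracket is at most $\theta/2$. Then choose $z$ so that the second term is at most $\theta/2$ for $n=1$.
By induction, $C_n^{2a+2}w_{n-1}$ is nonincreasing and $w_n\le\theta w_{n-1}$. Thus $w_N\to0$. \qed

\section{Proof of Theorem \ref{t2}}

\subsection{Sketch of proof}
If the couplings across the boundary of an interval are made symmetric, the interval decouples in law. For one cut and edges up to length $L$, this costs relative entropy about $b\log L$.
There are $L$ possible positions, so for $b<1$ a randomly placed cut cannot be reliably detected.
To replace $b$ by $bq^2$, we make the long edges sparse and hide the spins near their endpoints. This plays the role of the percolation argument in Refs.~\cite{AN,DGT}.

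\subsection{Proof}

\begin{lemma}\label{erg}
The limit defining $m^2$ exists. For fixed integers $p,p'\ge0$, the average of $\xi_i\xi_j\E[\xi_i\xi_j\mid Y]$ over $i\in(pL,(p+1)L]$ and $j\in(p'L,(p'+1)L]$ converges to $m^2$ in $L^1$.
\end{lemma}

\begin{lemma}\label{sparse}
Let $0<\theta\le1$. On any chosen set of edges, replace each coupling with $t=\tanh|K|<\theta$ by a Nishimori coupling with $t=\theta$ with probability $t^2/\theta^2$, and by zero otherwise.
Then $G_\Lambda$ does not decrease. The new coupling $K'$ satisfies
\[
1-B'\le(1+\theta^2)(1-B),\qquad\PP(K'\ne0)\le2(1-B)/\theta^2 .
\]
\end{lemma}

For the third lemma, consider independent variables $Y_e$ with laws satisfying $P_e(-dy)=e^{-2f_e(y)}P_e(dy)$, where $f_e$ is odd. Put
\begin{equation}\label{tilt}
d_e=-\log\E e^{-f_e(Y_e)},\qquad w_e=e^{d_e-f_e(Y_e)} .
\end{equation}
Then $w_eP_e$ is a symmetric probability law.
Let $X_n(k)$ be the sum of $d_e$ over the edges that cross $k$ and have length in $(2^{n-1},2^n]$.

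\begin{lemma}\label{moment}
Let $b_2<1$, $c>0$ and $\bar d<\infty$. There are $s>0$ and $C<\infty$ with the following property.
Suppose that $d_e\le\bar d$ for all $e$. Let $L=2^N$, and let $S$ be a set of at least $cL$ cuts in an interval of length $L$, each satisfying
\begin{equation}\label{good}
\sum_{n=j}^NX_n(k)\le(N-j+1)\,b_2\log2\qquad(0\le j\le N).
\end{equation}
Let $W_k$ be the product of $w_e$ over the edges of length at most $L$ that cross $k$, and let $W=|S|^{-1}\sum_{k\in S}W_k$.
Then $\E W^{1+s}\le C$. Also $\E w_e^{1+s}\le e^{Cd_e}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t2}]
Suppose that $m^2>0$ and $bq^2<1$. Choose $R$, $b_1>b$ and $\eps>0$ so that
\[
b_0:=b_1(q_R^2+2\eps)/(1-\eps)<1,
\]
and fix $b_2\in(b_0,1)$.

\emph{A sparse model.} Apply Lemma~\ref{sparse}, with small $\theta$, to all edges longer than $r_1$.
If $\Pi$ is large and then $r_1$ is large, the new couplings can be generated as follows.
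An edge of length $r>r_1$ is \emph{marked} with probability $\Pi/r^2$. Unmarked edges of such length have $K=0$. Marked edges have a Nishimori law with $1-B\le b_1/\Pi\le\eps$.
We now work in this model, whose order parameter is at least $m^2$.

\emph{Hidden zones.} Let $r_2>2(R+r_1)$, and call a marked edge \emph{long} if its length exceeds $r_2$.
An endpoint $i$ of a long edge is \emph{shielded} if no other marked edge touches the zone $[i-R,i+R]$, and no other long edge has an endpoint within distance $r_1+2R$ of $i$.
Given that an edge is long, a specified endpoint is unshielded with probability at most
\[
2\Pi(2R+1)/r_1+2\Pi(2r_1+4R+1)/r_2\le\eps,
\]
provided $r_1$ and then $r_2$ are large.
Let $U$ be the union of the zones of the shielded sites. Call an edge \emph{frozen} if it touches $U$ and has length at most $r_1$.
Let $\cF$ be generated by the marks, the spins outside $U$, and the observations on frozen edges. Put $\mu_i=\E[\xi_i\mid\cF]$.

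No frozen edge joins two zones, and each zone meets exactly one marked edge, at its center.
Hence, given $\cF$, the unfrozen $Y_e$ are independent. Their laws have the form used in Eq.~\eqref{tilt}, with $f_{ij}(y)=\operatorname{artanh}(\mu_i\mu_j\tanh y)$ and with $d_e$ uniformly bounded. We set $d_e=0$ on frozen edges.
For a marked edge, convexity of $u\mapsto1-\sqrt{1-u}$ gives
\[
1-e^{-d_{ij}}\le\mu_i^2\mu_j^2\,b_1/\Pi\le\eps .
\]
At a shielded site, $\mu_i$ equals the conditional mean of $\xi_i$ given the spins outside its zone and the edges of length at most $r_1$ touching the zone.
This conditional mean is independent of the marks and has second moment at most $q_R$. The two such means at the ends of a long edge are independent. Therefore
\begin{equation}\label{mean}
\E d_e\le b_0/r^2\qquad\text{for edges of length }r>r_2 .
\end{equation}

\emph{Good cuts.} By Eq.~\eqref{mean}, $\E X_n(k)\le b_0\log2$ for all large $n$.
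Fix $k$ and $N_1$, and consider the integers $N\le N_1$ for which Eq.~\eqref{good} fails.
Working downward from $N_1$, cover them by disjoint intervals $[j,N]$ on which it fails. This shows that their number is at most $\sum_{n\le N_1}X_n(k)/(b_2\log2)$.
Put $c=(1-b_0/b_2)/4$. Taking expectations, Eq.~\eqref{good} holds with probability at least $3c$ for infinitely many $N$.

Take $r_2$ so large that $\PP(0\in U)<m^2/2$, and that a given cut is crossed by a frozen edge with probability at most $c$.
Call a cut \emph{good} if it satisfies Eq.~\eqref{good} and no frozen edge crosses it. For the above $N$, a cut is good with probability at least $2c$.

\emph{The contradiction.} Let $L=2^N$ and $M=\lceil2/c\rceil$. Let $A_0,V_1,A_1,\dots,V_M,A_M$ be consecutive intervals of length $L$, with $A_0=[1,L]$. Define
\[
T_p=L^{-2}\sum_{i\in A_0\setminus U}\ \sum_{j\in A_p\setminus U}\xi_i\xi_j\,\E[\xi_i\xi_j\mid Y_\Lambda],
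\]
and let $\mathcal O$ be the event that $T_1,\dots,T_M>0$.
If $\Lambda=\Lambda(L)$ is large enough, Lemma~\ref{erg} and the ergodic theorem for $U$ give $\PP(\mathcal O)\to1$.

Each $V_p$ contains at least $cL$ good cuts with probability at least $c$. So, with probability at least $1/M$, two intervals $V_p,V_{p'}$ with $p<p'$ both do.
Let $\cE$ be the set of edges in $\Lambda$ that are longer than $L$ and touch $[1,(2M+1)L]$. By Eq.~\eqref{mean}, $\E\sum_{\cE}d_e$ is bounded uniformly in $L$.
Thus there is an event in $\cF$, of probability at least $1/(2M)$, on which $p,p'$ exist and $\sum_\cE d_e$ is at most a constant.

On this event, let $W$ and $W'$ be the variables of Lemma~\ref{moment} for the good cuts in $V_p$ and $V_{p'}$, and put $Z=WW'\prod_\cE w_e$.
The three factors involve disjoint edges, so $\E[Z^{1+s}\mid\cF]\le C$.
The law $Z\,\PP(\cdot\mid\cF)$ is a mixture, over pairs of cuts $k,k'$, of product laws in which every edge leaving $(k,k']$ is symmetric.
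Reversing the observations on these edges changes the sign of $T_p$. Hence, by H\"older's inequality,
\[
\tfrac12\le\E[Z1_{\mathcal O^c}\mid\cF]\le C\,\PP(\mathcal O^c\mid\cF)^{s/(1+s)} .
\]
This contradicts $\PP(\mathcal O)\to1$, and proves $bq^2\ge1$.

Finally, return to the original model. Given all other spins, the laws of $(Y_{0j})_j$ under $\xi_0=\pm1$ have Hellinger affinity $\prod_rB_r^2>0$. Thus $q\le q_0<1$, which excludes order when $b\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{erg}}
Let $\xi'$ be a conditionally independent copy of $\xi$ given $Y$. The sequence $\tau_i=\xi_i\xi_i'$ is stationary.
By the mean ergodic theorem, its averages over both intervals converge in $L^2$ to the same invariant variable $\bar\tau$.
Since $\E[\tau_i\tau_j\mid\xi,Y]=\xi_i\xi_j\E[\xi_i\xi_j\mid Y]$, the average in the lemma converges in $L^1$ to $\E[\bar\tau^2\mid\xi,Y]$.
This is a shift-invariant function of the ergodic pair $(\xi,Y)$, hence a constant. Taking expectations with $p=p'=0$ identifies it with $m^2$. \qed

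\subsection{Proof of Lemma \ref{sparse}}
We replace one edge $e$ at a time, as in Refs.~\cite{AB,PW}. Let $\langle\cdot\rangle$ be the posterior given all other edges.
By Bayes' formula, an observation on $e$ with parameter $t$ increases $G_\Lambda(i,j)$ by
\[
\E\left[\bigl(\langle\sigma_i\sigma_j\sigma_e\rangle-\langle\sigma_i\sigma_j\rangle\langle\sigma_e\rangle\bigr)^2\frac{t^2}{1-t^2\langle\sigma_e\rangle^2}\right].
\]
The last factor divided by $t^2$ is nondecreasing in $t$. This proves the first claim.
The two bounds follow from $t^2/2\le1-\sqrt{1-t^2}\le t^2(1+t^2)/2$. \qed

\subsection{Proof of Lemma \ref{moment}}
We use the size-biasing argument familiar from multiplicative cascades~\cite{KP}.
Under $w_eP_e$, the variable $f_e$ is symmetric and $\cosh f_e$ has mean $e^{d_e}$. For $s\le1$ we have $\cosh(sf)-1\le s^2(\cosh f-1)$. Hence
\[
\E w_e^{1+s}\le e^{sd_e}\bigl(1+s^2(e^{d_e}-1)\bigr)\le e^{s'd_e},\qquad s'=s(1+se^{\bar d}).
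\]
Choose $s$ so small that $s'b_2<s$.

Let $\E^k$ denote expectation with density $W_k$, so that $\E W^{1+s}=|S|^{-1}\sum_k\E^kW^s$.
Given the edges crossing $k$, the $\E^k$-mean of $W_{k'}$ is the product $Q_{k'}$ of those factors of $W_k$ whose edges also cross $k'$. By Jensen's inequality,
\[
\E^kW^s\le\E^k\Bigl(|S|^{-1}\sum_{k'\in S}Q_{k'}\Bigr)^s .
\]
Group the cuts $k'$ by side and by $2^{j-1}\le|k'-k|<2^j$, with $j=0$ standing for $k'=k$. In group $j$, only edges longer than $2^{j-1}$ appear.
As $k'$ approaches $k$, the product $Q_{k'}^{s/2}$ acquires independent factors of mean at least one, so it is a submartingale.
Doob's $L^2$ inequality and Eq.~\eqref{good} give $\E^k\max Q_{k'}^s\le4\cdot2^{s'b_2(N-j+1)}$ within the group.
By subadditivity of $u\mapsto u^s$,
\[
\E^kW^s\le8\sum_{j=0}^N\Bigl(\frac{2^j}{c2^N}\Bigr)^s2^{s'b_2(N-j+1)}\le C.\qquad\qed
\]

\section{Proof of Theorem \ref{t3}}

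\subsection{Sketch of proof}
Put $\lambda=4\beta^2$, so that $x_{ij}=\lambda/(j-i)^2$. Theorem~\ref{t2} gives $\lambda q^2\ge2$ in the ordered phase. We must show that strict inequality implies order at a slightly higher temperature.
For this we apply Lemma~\ref{peierls} to block spins, which must be estimated from data within a bounded number of blocks.

The difficulty is that a free boundary at distance $2^n$ might destroy the order at that scale.
We show that the two sides of a cut can be decoupled with an error $o(\log n)$ in the pressure.
On the other hand, at typical scales the bulk order survives the deletion of any edges of total strength $o(\log n)$. Together, these facts transfer the bulk order to a free interval.

\subsection{Proof}

\begin{lemma}\label{mq}
At every temperature, $m^2=q^2$.
\end{lemma}

\begin{lemma}\label{local}
If $q>0$, there is a sequence of even integers $\ell\to\infty$ along which
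\[
\ell^{-2}\sum_{i,j=1}^\ell G_{(-2\ell,3\ell]}(i,j)\to q^2 .
\]
\end{lemma}

\begin{lemma}\label{open}
If $\lambda q^2>2$ at $\beta$, then $m^2(\beta')>0$ for some $\beta'<\beta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t3}]
Each $q_R$ is continuous and nondecreasing in $\beta$, so $q=\inf_Rq_R$ is right-continuous. By Lemma~\ref{mq}, so is $m^2$.
Theorem~\ref{t2} gives $2\beta^2m^2\ge1$ for $\beta>\beta_c$, and hence at $\beta_c$. Strict inequality at $\beta_c$ would contradict Lemma~\ref{open}.
\end{proof}

\subsection{Basic estimates and proof of Lemma \ref{mq}}

A \emph{system} is a finite set of sites with independent couplings $K_e\sim\cN(x_e,x_e)$, where $e$ ranges over pairs and over single sites (fields). We call $x_e$ the \emph{strength} of $e$.
Revealing $\xi_j$ turns each $Y_{ij}$ into a field at $i$. To \emph{wire} an end of an interval is to reveal all spins beyond it. Put
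\[
G(e)=\E\langle\sigma_e\rangle,\qquad\Psi=2\E\log\Tr e^{\sum_eK_e\sigma_e}-\sum_ex_e,
\]
where $\Tr$ is the uniform average over spins. We use the standard identities~\cite{MNC,Kitatani}
\begin{equation}\label{der}
\frac{\partial\Psi}{\partial x_e}=G(e),\qquad\frac{\partial G(e)}{\partial x_{e'}}=\E\bigl(\langle\sigma_e\sigma_{e'}\rangle-\langle\sigma_e\rangle\langle\sigma_{e'}\rangle\bigr)^2\in[0,1].
\end{equation}
The entrywise square of a covariance matrix is positive semidefinite, so $\Psi$ is convex. This is the Gibbs--Bogoliubov inequality of Ref.~\cite{OOGB}.
Equation~\eqref{der} also shows that deleting observations of total strength $X$ moves a posterior mean by at most $\sqrt X$ in $L^2$.

\emph{Two windows.} Let $\mu_i=\mu_i^R$, $\mu_j=\mu_j^{R'}$ and $\rho=(R+R'+1)/|i-j|$.
Let $\phi$ be the conditional mean of $\xi_i\xi_j$ given $Y$ and the spins outside the windows $[i-R,i+R]$ and $[j-R',j+R']$.
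If $\rho\le1/2$, the edges joining the windows have total strength at most $C\rho^2$. Without those edges, $\phi=\mu_i\mu_j$, and $\xi_i\mu_i$ is independent of $\xi_j\mu_j$. Hence
\begin{equation}\label{W1}
\|\phi-\mu_i\mu_j\|+|\Cov(\xi_i\mu_i,\xi_j\mu_j)|+|\Cov(\mu_i^2,\mu_j^2)|\le C\rho .
\end{equation}
If a system uses no more information than $\phi$, its posterior mean $g$ of $\xi_i\xi_j$ is a projection of $\phi$. Therefore
\begin{equation}\label{W2}
0\le\|g-\mu_i\mu_j\|^2\le2\bigl(q_Rq_{R'}-G(i,j)\bigr)+C\rho .
\end{equation}
Both bounds are trivial if $\rho>1/2$.

\emph{Scales.} Fix an integer $A\ge6$; the next subsection requires it to be large in terms of $\lambda$ and $q$. Put
\[
R_k=\lfloor2^kk^{-2A}\rfloor,\qquad L_k=2^kk^A,\qquad\eta_k=k^{-2}+q_{R_k}-q_{3L_k}.
\]
An increment $q_R-q_{R+1}$ enters $\eta_k$ for at most $C\log n$ values $k\le n$, and for finitely many $k$ altogether. The increments are summable, so dominated convergence gives
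\begin{equation}\label{eta}
\sum_{k\le n}\eta_k=o(\log n).
\end{equation}
Write $G^L(r)=G_{[-L,L]}(0,r)$, and let $\Av_k$ be the average over $2^{k-2}<r\le2^k$.

\emph{Influence of the boundary.} Here we follow the idea of Aizenman and Wehr~\cite{AW}.
Wiring one or both ends of an interval of length $L\ge2$ adds fields $y_i$ of strengths $f_i$, with $\sum f_i\le C\log L$. Let
\[
F=\log\bigl\langle e^{\sum_i(y_i\sigma_i-f_i/2)}\bigr\rangle_{\rm free}.
\]
Since $F\ge-\sum f_i/2$ and $\E e^F\le e^{\sum f_i}$, we have $\|F\|\le C\log L$.
For an edge $e$ inside the interval, Gaussian integration by parts gives
\begin{equation}\label{ibp}
\E[(K_e-x_e)F]=x_e\Gamma(e),\qquad\Gamma=G_{\rm wired}-G_{\rm free}\ge0 .
\end{equation}
Wire both ends of $[1,2L]$. Bessel's inequality gives $\sum_ex_e\Gamma(e)^2\le C\log^2L$.
Let $\Gamma_L(r)$ be the value of $\Gamma(0,r)$ for $[-2L,2L]$ with both ends wired. By monotonicity, $\Gamma(i,i+r)\ge\Gamma_L(r)$ for $1\le i,r\le L$.
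The Cauchy--Schwarz inequality now yields
\[
\Av_k\Gamma_{L_k}\le C\sqrt{2^k/L_k}\,\log L_k\le Ck^{-2}.
\]

Next, let $\nu_0,\nu_r,g$ be the posterior means of $\xi_0,\xi_r,\xi_0\xi_r$ in the wired interval $[-2L_k,2L_k]$. Take $R=R'=R_k$.
Then $\|\mu_i-\nu_i\|^2\le q_{R_k}-q_{3L_k}$ for $i=0,r$. Since $g$ is a projection of $\phi$, Eq.~\eqref{W1} gives
\[
\|\phi\|^2-\|g\|^2=\|\phi-g\|^2\le\|\phi-\nu_0\nu_r\|^2\le C\eta_k\qquad(2^{k-2}<r\le2^k).
\]
Also $\|\phi\|^2\ge q_{R_k}^2-Ck^{-2}$. Combining these bounds,
\begin{equation}\label{AW1}
\Av_k\bigl[q_{R_k}^2-G^{2L_k}(r)\bigr]\le C\eta_k .
\end{equation}
Together with the upper bound on $G$ in Eq.~\eqref{W2}, this shows that $\Av_k|G(0,r)-q^2|\to0$. Lemma~\ref{mq} follows. \qed

We need a sharper estimate at the largest scales.
Let $F_L$ be the variable $F$ for an interval of length $L$ with one end wired, and let $u(L)=2\E F_L$ be the resulting increase of $\Psi$.
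By Eq.~\eqref{der}, $u$ is nondecreasing, and $u(L)\le C\log L$. We claim that if
\begin{equation}\label{typ}
u(3L_n)-u(2^{n-3})\le C_0\log n,
\end{equation}
then, with $D=2^n$ and for $k\le n-3$,
\begin{equation}\label{AW2}
\Av_k\bigl[q_{R_k}^2-G^{D/2}(r)\bigr]\le C(\eta_k+\zeta_k),\qquad\zeta_k=\min\{1,(\log n)^{3/2}2^{(k-n)/2}\}.
\end{equation}

To prove this, let $D/8\le L\le3L_n$, and put $F'=F_L-F_{D/8}$, the two intervals sharing their wired end.
In the inference representation, $e^{F_L}$ is the likelihood ratio of the fields against pure noise. Hence $\E e^{-F'}=1$, and $\E|F'|\le\E F'+2\le C\log n$.
Let $\cE$ be a set of edges, of total strength $X$, avoiding the $D/8$ sites nearest the wired end. The variable $Z=X^{-1/2}\sum_\cE(K_e-x_e)$ is standard normal.
Use Eq.~\eqref{ibp}, split according to whether $|Z|\le C\sqrt{\log n}$, and recall that $\|F'\|\le Cn$. This gives
\[
X^{-1}\sum_\cE x_e\Gamma(e)=X^{-1/2}\E[F'Z]\le C(\log n)^{3/2}X^{-1/2}.
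\]
Take $\cE=\{(i,i+r):D/8<i\le D/4,\ 2^{k-2}<r\le2^k\}$, for which $X\asymp2^{n-k}$.
Apply the bound first to $[1,D/2]$ with its right end wired, which carries more information than the free interval $[1,3L_n]$.
Apply it again to $[1,3L_n]$ with its left end wired, which carries more information than $[i-2L_k,i+2L_k]$.
Since $[1,D/2]\subset[i-D/2,i+D/2]$, Eq.~\eqref{AW2} follows from Eq.~\eqref{AW1}.

\subsection{Decoupling across a cut}

\begin{lemma}\label{decouple}
Let $q>0$, let $n$ be large and satisfy Eq.~\eqref{typ}, and put $D=2^n$. There are field strengths $h_j$, $j\in(-D,D]$, and a number $c_n$ with the following property.
Let $\mathsf S$ be a system obtained from the chain by deleting sites and edges and by revealing spins outside $(-2D,2D]$.
Suppose that $\mathsf S$ contains all edges inside $(-D,D]$, and that no other edge between unrevealed sites crosses the cut $0$.
Form $\mathsf S^*$ by deleting the edges $(i,j)$ with $-D<i\le0<j\le D$ and adding the fields $2h$. Then
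\[
|\Psi(\mathsf S^*)-\Psi(\mathsf S)-c_n|\le C\Bigl(\sum_{k\le n}\eta_k+\log\log n\Bigr).
\]
\end{lemma}

\begin{proof}
For $j\ge2$, define $k(j)$ by $2^{k-1}<j\le2^k$. Put $k(1)=1$ and $k(1-j)=k(j)$.
Let $\bar q_j=q_{R_{k(j)}}$ and $h_j=\sum_ix_{ij}\bar q_i$, where $i$ ranges over the sites of $(-D,D]$ on the other side of the cut.
For $1\le j\le D$ we have $\lambda q/(4j)\le h_j\le C/j$, and $h_{1-j}=h_j$.

\emph{Upper bounds.} The fields $2h$ have total strength at most $Ck(j)^{-2}$ in the window of radius $R_{k(j)}$ around $j$.
By Eqs.~\eqref{der} and~\eqref{W2}, every system considered below satisfies, for $i\le0<j$,
\begin{equation}\label{upper}
G(j)\le\bar q_j+Ck(j)^{-2},\qquad G(i,j)\le\bar q_i\bar q_j+C\bigl(k(i)^{-2}+k(j)^{-2}\bigr).
\end{equation}
The first bound also holds on the left of the cut.

\emph{Lower bound.} Suppose that a system contains all edges inside $(-D,D]$ and the fields $h_i$ with $k(i)<k(j)$. We show that
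\begin{equation}\label{lower}
G(j)\ge\bar q_j-\delta_j,\qquad\text{where }\delta_j\ge0,\quad\sum_{j:k(j)=k}h_j\delta_j\le C(\eta_k+\zeta_k).
\end{equation}
This is trivial for bounded $k$ and for $k>n-3$. Otherwise, by symmetry, take $j>0$.

Let $I=[2^kk^{-A},2^{k-2}]$ and $\Sigma=\sum_Ih_i$. Use the inner product $(a,b)=\Sigma^{-1}\sum_Ih_ia_ib_i$, with norm $|\cdot|_h$.
Write $\mu_i=\mu_i^{R_k}$ for $i\in I\cup\{j\}$. The weights $h_i/\Sigma$ are at most $Ck^A2^{-k}$.
So, by Eq.~\eqref{W1}, both $(\mu,\xi)$ and $|\mu|_h^2$ have mean $\bar q_j$ and variance at most $Ck^{-2}$.

Let $g_i=\E[\xi_i\xi_j\mid Y_{(-D,D]}]$ and $\Delta_j=|g-\mu_j\mu|_h$. Let $y_i\sim\cN(h_i\xi_i,h_i)$ be the field observations. We estimate $\xi_j$ by
\[
\hat\mu=\bar q_j^{-1/2}\,|g|_h\,\sgn\sum_Iy_ig_i .
\]
The difference between $|\hat\mu|$ and $|\mu_j|$ is at most $C\Delta_j+C\bigl||\mu|_h^2-\bar q_j\bigr|$.
If $|\mu_j|\le4\Delta_j/q$, a wrong sign adds only $C\Delta_j$ to the error.
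Suppose instead that $|\mu_j|>4\Delta_j/q$ and $(\mu,\xi)\ge q/2$. Then $(g,\xi)\sgn\mu_j\ge q|\mu_j|/4$ and $|g|_h\le2|\mu_j|$.
Given $(\xi,Y)$, the sign is therefore wrong with probability at most $e^{-\Sigma q^2/128}$.
Since $\Sigma\ge(\lambda q/4)A\log k-C$, this is at most $Ck^{-2}$ if $A$ is large. Altogether,
\[
\|\hat\mu-\mu_j\|^2\le C(\E\Delta_j^2+k^{-2})=:\delta_j .
\]
The estimator $\hat\mu$ uses only $Y$ and fields outside the window of $j$. Hence $\|\xi_j-\hat\mu\|^2=1-\bar q_j+\|\hat\mu-\mu_j\|^2$, and so $G(j)\ge\bar q_j-\delta_j$.
Finally, $G_{(-D,D]}(i,j)\ge G^{D/2}(j-i)$ and $2^{k-2}<j-i\le2^k$. Averaging over $j$ and using Eqs.~\eqref{W2} and~\eqref{AW2} proves Eq.~\eqref{lower}.

\emph{Interpolation.} Let $v$ be the expression in parentheses in the lemma, and note that $\sum_k\zeta_k\le C\log\log n$.
First add the fields $h$ to $\mathsf S$, in order of increasing $k(j)$. By Eqs.~\eqref{upper} and~\eqref{lower}, $\Psi$ increases by $\sum_jh_j\bar q_j+O(v)$.

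Next, as in Guerra's interpolation~\cite{Guerra}, give the crossing edges strengths $(1-t)x_{ij}$ and the fields strengths $(1+t)h$. With all sums over the crossing edges,
\[
\frac{d\Psi}{dt}=\sum x_{ij}\bigl[\bar q_iG(j)+\bar q_jG(i)-G(i,j)\bigr].
\]
At $t=0$, this is at least $\sum x_{ij}\bar q_i\bar q_j-Cv$, by Eqs.~\eqref{upper} and~\eqref{lower}.
At $t=1$ the two sides are independent, so $G(i,j)=G(i)G(j)$. The bracket then equals
\[
\bar q_i\bar q_j-(\bar q_i-G(i))(\bar q_j-G(j))\le\bar q_i\bar q_j+(G(i)-\bar q_i)_++(G(j)-\bar q_j)_+ .
\]
By Eq.~\eqref{upper}, the derivative at $t=1$ is at most $\sum x_{ij}\bar q_i\bar q_j+C$.
By convexity, these two bounds hold for all $t\in[0,1]$. The lemma follows with $c_n=\sum_jh_j\bar q_j+\sum x_{ij}\bar q_i\bar q_j$.
\end{proof}

\subsection{Proof of Lemma \ref{local}}

Fix an integer $s\ge3$ and let $n_0\to\infty$. The constants $C,C_0$ do not depend on $s$, while the terms $o(\cdot)$ may.

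\emph{Choice of scales.} Put $v=\sum_{k\le2n_0}\eta_k+\log\log n_0$ and $M=\lceil\sqrt{v\log n_0}\,\rceil$. By Eq.~\eqref{eta}, $v=o(M)$ and $M=o(\log n_0)$.
Average over $n\in[n_0,2n_0]$, using Eq.~\eqref{eta} and $u(L)\le C\log L$. By Markov's inequality, some such $n$ satisfies Eq.~\eqref{typ} and
\begin{equation}\label{choice}
u(2^{n+M+1})-u(2^n)\le C_0M,\qquad\sum_{|k-n|\le\log n}\eta_k\le n^{-1/2}.
\end{equation}
Put $D=2^n$ and $N=2^{n+M+1}$. For $n\le t<n+M$, divide $V_t=(2^t,2^{t+1}]$ into $2^s$ equal blocks.
Let $\cE_t$ be the set of edges joining distinct nonadjacent blocks of $V_t$. Its strength is at most $C2^s$. Put $\cE=\bigcup_t\cE_t$.

\emph{Bulk order survives deletion.} Start from the chain on $[-N',N]$ with its right end wired, where $N'\ge2L_{n+M}$.
Form $\mathsf B$ by deleting every edge between unrevealed sites that crosses $0$ and is not inside $(-D,D]$.
In $\mathsf B\setminus\cE$, the deleted edges have length at least $2^{n-s}$ and total strength $X\le C2^sM=o(\log n)$.
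Let $\PP'$ be the law in which their observations are replaced by pure noise $\cN(0,x_e)$. Then $\|d\PP'/d\PP\|=e^{X/2}$.

Let $e=(i,j)\in\cE$, with $2^{k-1}<j-i\le2^k$, and write $\mu=\mu^{R_k}$. Let $g$ be the posterior mean of $\xi_i\xi_j$ before the deletion.
Under $\PP'$, it is an admissible estimator for $\mathsf B\setminus\cE$. Hence Eq.~\eqref{est} gives
\[
G_{\mathsf B\setminus\cE}(e)\ge\E'\bigl[2\mu_i\mu_j\xi_i\xi_j-\mu_i^2\mu_j^2\bigr]-4e^{X/2}\|g-\mu_i\mu_j\| .
\]
The first term involves only observations touching the two windows. The deleted ones among them have strength at most $CR_k2^{s-n}=o(1)$, so this term is $q^2+o(1)$ by Eq.~\eqref{W1}.
By Eqs.~\eqref{W2}, \eqref{AW1} and~\eqref{choice}, we have $\sum_\cE x_e\|g-\mu_i\mu_j\|\le C2^sMn^{-1/4}$. Since $e^{X/2}=n^{o(1)}$,
\begin{equation}\label{bulk}
\sum_\cE x_e\bigl(q^2-G_{\mathsf B\setminus\cE}(e)\bigr)\le o(M).
\end{equation}

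\emph{One free end.} Form $\mathsf H$ from $\mathsf B$ by deleting all sites $i\le-D$. Form $\mathsf H'$ from $\mathsf H$ by halving the strengths on $\cE$.
Apply Lemma~\ref{decouple} to $\mathsf B$, $\mathsf B\setminus\cE$, $\mathsf H$ and $\mathsf H\setminus\cE$.
In each decoupled system, $\Psi$ is the sum of a left term and a right term. The left term does not depend on $\cE$, and the right term is the same for $\mathsf B$ and $\mathsf H$. Hence
\[
\Psi(\mathsf B)-\Psi(\mathsf B\setminus\cE)\le\Psi(\mathsf H)-\Psi(\mathsf H\setminus\cE)+Cv .
\]
By Eq.~\eqref{der}, this implies $\sum_\cE x_eG_{\mathsf B\setminus\cE}\le\frac12\sum_\cE x_e(G_{\mathsf H'}+G_{\mathsf H})+Cv$.
By Eq.~\eqref{W2}, $G_{\mathsf H'}\le G_{\mathsf H}\le q^2+o(1)$ on $\cE$. So Eq.~\eqref{bulk} yields $\sum_\cE x_e|q^2-G_{\mathsf H'}(e)|=o(M)$.
In view of Eq.~\eqref{choice}, some $t$ satisfies both
\begin{equation}\label{tchoice}
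\sum_{\cE_t}x_e|q^2-G_{\mathsf H'}(e)|=o(1),\qquad u(2^{t+2})-u(2^t)\le4C_0 .
\end{equation}

\emph{Two free ends.} Let $\Lambda=(-D,2^{t+2}-D]$. Wiring its right end increases $\Psi$ by $u(2^{t+2})$.
If the strengths on $\cE_t$ are halved, the increase is still at least $u(2^t)$, because $\cE_t$ avoids the last $2^t$ sites.
The wired system with these halved strengths carries more information than $\mathsf H'$. Equation~\eqref{der} therefore gives
\[
\tfrac12\sum_{\cE_t}x_e\bigl(G_{\mathsf H'}(e)-G_\Lambda(e)\bigr)\le u(2^{t+2})-u(2^t).
\]
Together with Eq.~\eqref{tchoice}, this yields
\begin{equation}\label{sob}
\sum_{\cE_t}x_e\bigl(q^2-G_\Lambda(e)\bigr)\le C+o(1).
\end{equation}

\emph{A domain wall is seen at every scale.} The last step is a discrete form of the fact that a jump has infinite $H^{1/2}$ norm; compare Ref.~\cite{Brezis}.
Let $\mu=\mu^{R_n}$, and let $\mu'$ be a conditionally independent copy of $\mu$ given $Y_\Lambda$.
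Let $\tau_p$ be the average of $\mu_i\mu_i'$ over the $p$th block of $V_t$, truncated to $[-q,q]$.
By Eq.~\eqref{W1} and the Cauchy--Schwarz inequality, the truncation changes it by $o(1)$ in $L^2$. Also $\E[\mu_i\mu_j\mu_i'\mu_j']=G_\Lambda(i,j)+O(\rho)$.
Thus
\[
\delta(p,p')=\E[q^2-\tau_p\tau_{p'}]\ge0
\]
equals, up to $o(1)$, the average of $q^2-G_\Lambda$ over the two blocks.
It satisfies the triangle inequality, because $b(a+c)\le q^2+ac$ for $a,b,c\in[-q,q]$.
By Eqs.~\eqref{W2} and~\eqref{sob},
\[
\sum_{|p-p'|\ge2}\frac{\delta(p,p')}{(p-p')^2}\le C+o(1).
\]

For $2\le j\le s$, divide the blocks into $2^j$ equal consecutive groups, and link two groups if their indices differ by $2$ or $3$. The resulting graph is connected.
Let $\Sigma_j$ be the sum, over links, of the average of $\delta$ between the linked groups.
By the triangle inequality, the average $\bar\delta$ over all pairs of blocks is at most $2\Sigma_j$.
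If each group has $w$ blocks, then $\Sigma_j$ involves only pairs with $w<|p-p'|<4w$, each with weight $w^{-2}$.
Each pair therefore occurs for at most two values of $j$. Summing over $j$ gives $(s-1)\bar\delta\le C+o(1)$.

Put $\ell=2^t$. The interval $\Lambda$ extends $V_t$ by at most $2\ell$ sites on each side. Letting $n_0\to\infty$ and then $s\to\infty$ gives the lower bound in the lemma. The upper bound follows from Eq.~\eqref{W2}. \qed

\subsection{Proof of Lemma \ref{open}}

Choose $\lambda_1<\lambda$, $\eps_1>0$, $r_0\ge11$ and $b>1$ such that $y_r=\lambda_1q^2/(r+1)^2$ satisfies
\[
y_r\bigl((1-\eps_1)^2-\tfrac12\bigr)\ge b/r^2\qquad(r\ge r_0).
\]
Let $z$ be given by Lemma~\ref{peierls} for these $b,r_0$, for $a=2\lambda$, and for $\eps$ small in terms of $q$.

\emph{Block spins.} Divide $\Z$ into blocks $I_p$ of length $\ell$, with $2\ell$ in the sequence of Lemma~\ref{local}.
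Let $V_p=I_p\cup I_{p+1}$ and $\Lambda_p=I_{p-4}\cup\dots\cup I_{p+5}$.
Choose $v^p\in\mathbb R^{V_p}$, by a fixed measurable rule, to minimize
\[
\sum_{i,j\in V_p}\bigl(\E[\xi_i\xi_j\mid Y_{\Lambda_p}]-v_iv_j\bigr)^2 .
\]
Write $\mu=\mu^{\lfloor\sqrt\ell\rfloor}$. By Eq.~\eqref{W1}, the averages of $\xi_i\mu_i$ and $\mu_i^2$ over a block tend to $q$ in probability.
By Lemma~\ref{local} and Eq.~\eqref{W2}, the average of $(v_i^pv_j^p-\mu_i\mu_j)^2$ tends to zero in probability. Hence so does $\min_\pm\ell^{-1}\sum_{V_p}(v^p_i\mp\mu_i)^2$.

Let $e^p$ be a unit vector along the restriction of $v^p$ to $I_p$. Define
\[
\omega_p=\frac1{\sqrt{q\ell}}\sum_{I_p}e_i^p\xi_i,\qquad\chi_p=\sgn\sum_{I_{p+1}}v_i^pv_i^{p+1},
\]
with $\sgn0=1$. Always $|\omega_p|\le q^{-1/2}$.
Call $p$ \emph{defective} unless $|\omega_p|\ge1-\eps_1$ and $\chi_p=\sgn\omega_p\sgn\omega_{p+1}$. The probability of a defect tends to zero, so we may fix $\ell$ for which it is less than $z^{22}$.

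Keep $\ell$, the number $q$ and the functions $v^p$ fixed, and lower $\beta$ slightly to $\beta'$, with $4\beta'^2\ge\lambda_1$.
A defect depends only on spins and observations within eleven consecutive blocks, whose law is continuous in total variation. Its probability thus stays below $z^{22}$.
Defects at mutual distance at least eleven are independent, so $\PP(T\subset\cD)\le z^{2|T|}$.

\emph{Block couplings.} Put $\tilde Y_{p,p+1}=\chi_p\log(1/z)$.
For $r=p'-p\ge r_0$, rescale the observations between $I_p$ and $I_{p'}$ and add noise, so that they have the common strength $\lambda_1/((r+1)\ell)^2$. Call them $Y'$, and put
\[
\tilde Y_{pp'}=q\ell\sum_{i\in I_p,\,j\in I_{p'}}Y'_{ij}e_i^pe_j^{p'} .
\]
Let all other $\tilde Y$ vanish. Take as environment $\xi$ and all the $Y_{\Lambda_p}$.
Given the environment, the couplings $\tilde K_{pp'}=\tilde Y_{pp'}\sgn\omega_p\sgn\omega_{p'}$ are independent. For $r\ge r_0$ they have law $\cN(y_r|\omega_p\omega_{p'}|,y_r)$.
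They therefore satisfy (a)--(c) of Lemma~\ref{peierls}. Since $\eps$ is small, there are arbitrarily long intervals of $n$ blocks on which
\[
\E\Bigl\langle\Bigl(\sum_p|\omega_p|\sigma_p\Bigr)^2\Bigr\rangle_{\tilde K}\ge cn^2,\qquad c>0 .
\]
Apply Eq.~\eqref{est} with $g=cq\ell\,e_i^pe_j^{p'}\langle\sigma_p\sigma_{p'}\rangle_{\tilde Y}$, and sum over $i$ and $j$. This gives $m^2(\beta')\ge c^2q^2>0$. \qed

\section{Proof of Theorem \ref{t4}}

Let $\alpha<2$. We build an estimator $v\in\{\pm1\}^I$ on each dyadic block $I$, starting from $v=1$ on single sites. Let $o=|I|^{-1}\sum v_i\xi_i$.
For a block of size $2^n$ with halves $I_1,I_2$, keep the estimator on $I_1$. Multiply the estimator on $I_2$ by the sign of
\[
\sum_{i\in I_1,\,j\in I_2}\bigl(Y^{(n)}_{ij}+Y^{(n)}_{ji}\bigr)v_iv_j,
\]
where $Y^{(n)}$ are the observations of level $n$, which have not yet been used.
This sign differs from that of $o_1o_2$ with conditional probability at most $\frac12\exp(-4^nx_no_1^2o_2^2/4)$.
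An error lowers $|o|$ from $(|o_1|+|o_2|)/2$ by $t=\min(|o_1|,|o_2|)$.
Since $te^{-yt^4/4}\le y^{-1/4}$, at every level we have
\[
\E|o|\ge1-\tfrac12\beta^{-1/2}\sum_{n\ge1}2^{-(2-\alpha)n/4}.
\]
Equation~\eqref{est} with $g=v_iv_j$ gives $m^2\ge2\inf\E o^2-1$, the infimum being over levels. This tends to one as $\beta\to\infty$.

Let $\alpha\ge2$. Lemma~\ref{sparse} with $\theta=1$ is the information-percolation bound~\cite{AB,PW}. It bounds $\E\langle\sigma_i\sigma_j\rangle$ by the probability that $i$ and $j$ are connected in an independent percolation.
In that percolation, an edge of strength $x$ is closed with probability $\E(1-t^2)\ge B^2=e^{-x}$.
The edges leaving a block of size $2^p$ have total strength at most $\sum_{n>p}2^{p+n+1}x_n\le2\beta^2$. So the block $[1,2^p]$ is isolated with probability at least $e^{-2\beta^2}$.
By Kolmogorov's zero-one law, this happens for infinitely many $p$ almost surely. All clusters are therefore finite, and $m^2=0$. \qed

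\section{Discussions}

The Nishimori chain orders in the same range of $\alpha$ as the ferromagnet, and the hierarchical model loses exactly the endpoint $\alpha=2$.
The restriction $\alpha<3/2$ in Ref.~\cite{OO} came from a concentration estimate for the free energy of a whole block. Equation~\eqref{cut} avoids it, because it involves only the couplings that cross a domain wall.

The constant in Theorem~\ref{t3} has a simple meaning. In a ferromagnet, a broken edge carries the Boltzmann factor $e^{-2K}$. On the Nishimori line this is replaced by $B_r$.
A domain wall at scale $L$ then has weight $L^{-2\beta^2m^2}$, and the transition occurs when this balances its $L$ possible positions.

Several questions remain open. We have not proved that the transition is continuous for $1<\alpha<2$, and we obtain no critical exponents.
The equality in Theorem~\ref{t3} is proved only for Gaussian disorder, since its proof uses the convexity of the pressure. For other laws we have only the inequality of Theorem~\ref{t2}.
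Finally, the method relies on a ferromagnetic bias and says nothing about the chain with centered couplings.

\end{document}
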